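\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{W^{1,2}_{0}(G)}

\begin{document}

\title[A short proof of the sharp Folland-Stein inequality]{A short proof of the sharp $L^{2}$ Folland-Stein inequality on H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 43A80; 46E35; 22E25.}
\keywords{Folland-Stein inequality; H-type group; best constant; Poisson kernel}

\begin{abstract}
We give a short proof of Q.~Yang's theorem on the optimal constant in the $L^{2}$ Folland-Stein inequality on H-type groups. A second derivative test in the translation and dilation parameters shows that every minimizer of the subcritical problem of Hang and Wang is exactly a multiple of the standard bubble. The same test gives the nondegeneracy of the bubble.
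\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Carnot group of homogeneous dimension $Q>2$, with Haar measure $d\xi$, horizontal gradient $\nabla_{G}$ and sub-Laplacian $\Delta_{G}$. Put
\begin{align*}
\E(u)=\int_{G}|\nabla_{G}u|^{2}d\xi,\qquad q=\frac{2Q}{Q-2},
\end{align*}
and let $\W$ be the completion of $C_{0}^{\infty}(G)$ in the norm $\E^{1/2}$. All functions are real valued. By the Folland-Stein inequality \cite{fo,fs}, there is a constant $C$ such that
\begin{align}\label{FS}
\|u\|_{L^{q}(G)}^{2}\leq C\,\E(u),\qquad u\in\W.
\end{align}

On the Heisenberg group, the best constant and the extremals of \eqref{FS} were found by Jerison and Lee \cite{jl}. Frank and Lieb \cite{fl} gave another proof, which covers all the conformally invariant Hardy-Littlewood-Sobolev inequalities on that group. They show that an extremal exists, normalize its center of mass, and examine the second variation. Hang and Wang \cite{hw} replaced the first two steps by a subcritical approximation. For the quaternionic and octonionic Heisenberg groups, see \cite{imv,clz}.

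All of these are H-type groups in the sense of Kaplan \cite{k}. In exponential coordinates, an H-type group is $G=\R^{m}\times\R^{n}$ with the law
\begin{align*}
(x,t)\circ(x',t')=\Big(x+x',\,t+t'+\frac12[x,x']\Big),
\end{align*}
where $[\cdot,\cdot]:\R^{m}\times\R^{m}\to\R^{n}$ is bilinear and skew-symmetric, and the maps $J_{t}$ defined by $\langle J_{t}x,x'\rangle=\langle t,[x,x']\rangle$ satisfy $|J_{t}x|=|t||x|$. Here $\xi=(x,t)$, $d\xi=dxdt$, the dilations are $\delta_{\lambda}(x,t)=(\lambda x,\lambda^{2}t)$, and $Q=m+2n$. Garofalo and Vassilev \cite{gv} showed that, after multiplication by a constant, the bubbles
\begin{align*}
U(\xi)=\left[\Big(1+\frac{|x|^{2}}{4}\Big)^{2}+|t|^{2}\right]^{-\frac{Q-2}{4}},\qquad
U_{\lambda,\eta}(\xi)=\lambda^{\frac{Q-2}{2}}U(\delta_{\lambda}(\eta^{-1}\circ\xi))
\end{align*}
solve $-\Delta_{G}u=u^{q-1}$. They conjectured that there are no other positive solutions in $\W$. The sharp inequality predicted by this conjecture was proved by Q.~Yang.

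\begin{theorem}[{\cite[Theorem 1.2]{qy}}]\label{th1}
Let $G$ be an H-type group. For every $u\in\W$,
\begin{align}\label{main}
\int_{G}|\nabla_{G}u|^{2}d\xi\geq S_{m,n}\left(\int_{G}|u|^{\frac{2Q}{Q-2}}d\xi\right)^{\frac{Q-2}{Q}},
\end{align}
where
\begin{align*}
S_{m,n}=4^{-\frac{2n}{Q}}m(Q-2)\pi^{\frac{m+n}{Q}}\left(\frac{\Gamma(\frac{m+n}{2})}{\Gamma(m+n)}\right)^{2/Q}.
\end{align*}
Equality holds for $u=U$, so the constant is optimal.
\end{theorem}

The proof in \cite{qy} follows Hang and Wang. For $p<q$ one takes a minimizer $u_{p}$ of $\E(u)$ subject to $\int_{G}|u|^{p}U^{q-p}d\xi=1$. The second variation bounds the deficit of $u_{p}$ in a Hardy inequality by $O(q-p)$. A spectral decomposition then shows that a subsequence of $u_{p}$ converges to a nonzero multiple of $U$ as $p\nearrow q$. Recently Z.~Yang \cite{zy} classified the extremals of \eqref{main} by proving a centering theorem and applying the Frank-Lieb argument at the critical exponent. Together with Vassilev's existence theorem \cite{va}, which rests on concentration-compactness, this gives a second route to Theorem \ref{th1}.

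The purpose of this note is to give a simpler proof. We keep the subcritical problem, but vary the weight together with the function. Write $u_{p}=vU$, freeze $v$, and replace $U$ by $U_{\lambda,\eta}$ everywhere. This produces a nonnegative function of $(\lambda,\eta)$ that vanishes at $(1,0)$. At that point one explicit elliptic operator annihilates all of its terms but one, which it sends to a negative constant times $\int_{G}|\nabla_{G}v|^{2}U^{2}d\xi$. At a minimum this is possible only if $v$ is constant.

Thus $u_{p}$ is a multiple of $U$ for each $2\leq p<q$, and \eqref{main} follows from Fatou's lemma. On the CR sphere, this is the constancy that Hang and Wang expected but did not obtain from the second variation (see the introduction of \cite{hw}). We need no convergence analysis of $u_{p}$, no spectral gap, no centering and no existence theorem at the critical exponent. The only results on $G$ that we quote are \eqref{FS} with an unspecified constant and the local Rellich theorem, both of which the two earlier routes also use.

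As a further application of the argument, we consider the eigenvalue problem
\begin{align}\label{eig}
-\Delta_{G}f=\mu U^{q-2}f,\qquad f\in\W.
\end{align}
Its spectrum is discrete by Lemma \ref{compact} below.

\begin{theorem}\label{th2}
Let $\mu_{1}<\mu_{2}<\cdots$ be the distinct eigenvalues of \eqref{eig}. Then

(1) $\mu_{1}=\frac{m(Q-2)}{4}$, and its eigenspace is spanned by $U$.

(2) $\mu_{2}=\frac{m(Q+2)}{4}$, and its eigenspace is spanned by the $m+n+1$ first derivatives of $U_{\lambda,\eta}$ with respect to $(\lambda,\eta)$ at $(1,0)$.
\end{theorem}

The two eigenvalues were found in \cite[Theorem 1.3]{qy}. The second eigenspace was left open there, and was determined in \cite[Theorem 1.2]{zy} by means of spherical and Clifford harmonic decompositions. Our proof uses neither.

\begin{remark}
Lemmas \ref{ground}, \ref{compact} and \ref{moment} have counterparts in \cite{qy}, and the idea of the last one is from \cite{hw}. All three are proved here. Summing second derivatives over directions supplied by a symmetry group is the idea of Frank and Lieb \cite{fl}, with older relatives in geometry such as \cite{ls}. Lemma \ref{poisson} expresses the known facts that $U_{\lambda,\eta}^{q}$ is a multiple of the Poisson kernel of the Damek-Ricci space over $G$, and that the powers of this kernel are eigenfunctions of the Laplace-Beltrami operator (see \cite{da,acd}). We verify it directly. What is new is its use with the test functions $vU_{\lambda,\eta}$ in Lemma \ref{rigid}.
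\end{remark}

\section{Preliminaries on H-type groups}

From now on $G$ is an H-type group and $\kappa=\frac{m(Q-2)}{4}$. With $e_{1},\dots,e_{n}$ the standard basis of $\R^{n}$, we have $\nabla_{G}=(X_{1},\dots,X_{m})$ and $\Delta_{G}=\sum_{j}X_{j}^{2}$, where
\begin{align*}
X_{j}=\frac{\partial}{\partial x_{j}}+\frac12\sum_{r=1}^{n}(J_{e_{r}}x)_{j}\frac{\partial}{\partial t_{r}}.
\end{align*}
Each $\partial/\partial t_{r}$ is a linear combination of the commutators $[X_{i},X_{j}]$. Hence a distribution $v$ with $\nabla_{G}v=0$ is constant.

Set $a=1+\frac{|x|^{2}}{4}$ and $K=a^{2}+|t|^{2}$, so that $U=K^{-\frac{Q-2}{4}}$. Since $J_{t}x\perp x$ and $|J_{t}x|=|t||x|$,
\begin{align*}
\nabla_{G}K=ax+J_{t}x,\quad |\nabla_{G}K|^{2}=|x|^{2}K,\quad
\Delta_{G}K=ma+\frac{n+1}{2}|x|^{2}=m+\frac{Q+2}{4}|x|^{2}.
\end{align*}
This gives the equation of \cite{gv},
\begin{align}\label{yamabe}
-\Delta_{G}U=\frac{Q-2}{4}K^{-\frac{Q+2}{4}}\Big(\Delta_{G}K-\frac{Q+2}{4}|x|^{2}\Big)=\kappa U^{q-1}.
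\end{align}
In terms of the homogeneous norm $\rho=(\frac{|x|^{4}}{16}+|t|^{2})^{1/4}$, we have $U=O(\rho^{2-Q})$ and $|\nabla_{G}U|=O(\rho^{1-Q})$. Cutting $U$ off between $\rho=R$ and $\rho=2R$ therefore makes an error of energy $O(R^{2-Q})$, so $U\in\W$.

It is convenient to label the bubbles by $z=(y,w,s)\in\R^{m}\times\R^{n}\times(0,\infty)$, where $\eta=(y,w)$ and $s=\lambda^{-2}$. Then
\begin{align*}
U_{z}:=U_{\lambda,\eta}=\Big(\frac{s}{K_{z}}\Big)^{\frac{Q-2}{4}},\qquad
K_{z}=\Big(s+\frac{|x-y|^{2}}{4}\Big)^{2}+\Big|t-w+\frac12[x,y]\Big|^{2},
\end{align*}
and $U=U_{o}$ with $o=(0,0,1)$. The map $T_{z}f(\xi)=\lambda^{\frac{Q-2}{2}}f(\delta_{\lambda}(\eta^{-1}\circ\xi))$ is a bijection of $\W$ that sends $U$ to $U_{z}$. By a change of variables, $U_{z}$ also solves \eqref{yamabe}, and
\begin{align}\label{inv}
\E(T_{z}f)=\E(f),\qquad \int_{G}|T_{z}f|^{p}U_{z}^{q-p}d\xi=\int_{G}|f|^{p}U^{q-p}d\xi.
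\end{align}

As a function of $\xi$, $K_{z}$ is a polynomial of homogeneous degree at most four, and every such polynomial is bounded by a multiple of $K$. So $K_{z}/K$ is a polynomial in $z$ whose coefficients are bounded functions on $G$, and it equals $1$ at $z=o$. It follows that, for each $\beta>0$,
\begin{align}\label{smooth}
z\mapsto (U_{z}/U)^{\beta}\ \text{ is smooth near $o$, with values in $L^{\infty}(G)$.}
\end{align}

The first lemma is the ground state representation.

\begin{lemma}\label{ground}
Let $u\in\W$ and $v=u/U$. For $z$ near $o$, we have $vU_{z}\in\W$ and
\begin{align}\label{gs}
\E(vU_{z})=\int_{G}|\nabla_{G}v|^{2}U_{z}^{2}d\xi+\kappa\int_{G}v^{2}U_{z}^{q}d\xi.
\end{align}
\end{lemma}

\begin{proof}
If $v\in C_{0}^{\infty}(G)$, integrate the identity
\begin{align*}
|\nabla_{G}(vU_{z})|^{2}=|\nabla_{G}v|^{2}U_{z}^{2}+\langle\nabla_{G}(v^{2}U_{z}),\nabla_{G}U_{z}\rangle
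\end{align*}
by parts and use \eqref{yamabe}. In general, choose $v_{k}\in C_{0}^{\infty}(G)$ with $v_{k}U\to u$ in $\W$. Then $v_{k}\to v$ in $L^{q}_{\rm loc}$. Applying \eqref{gs} at $o$ to $v_{k}-v_{l}$, we see that $v_{k}\to v$ in $L^{2}(U^{q}d\xi)$ and $\nabla_{G}v_{k}\to\nabla_{G}v$ in $L^{2}(U^{2}d\xi)$. By \eqref{smooth}, the same holds with $U_{z}$ in place of $U$. Hence $v_{k}U_{z}$ is a Cauchy sequence in $\W$, its limit is $vU_{z}$, and \eqref{gs} passes to the limit.
\end{proof}

Let $\nabla_{z}$ and $\Delta_{z}$ be the Euclidean gradient and Laplacian in $z\in\R^{m+n+1}$. For a function $F(z)$ that is smooth near $o$, define the number
\begin{align*}
LF=\Delta_{z}F(o)-\frac{Q-2}{2}\,\partial_{s}F(o).
\end{align*}
If $F$ has a local minimum at $o$, then $LF\geq0$. If $\Psi$ is smooth near $F(o)$, then
\begin{align}\label{chain}
L(\Psi\circ F)=\Psi'(F(o))\,LF+\Psi''(F(o))\,|\nabla_{z}F(o)|^{2}.
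\end{align}
We also set $\omega=\nabla_{z}\log U_{z}|_{z=o}$, which is a bounded map from $G$ to $\R^{m+n+1}$.

\begin{lemma}\label{poisson}
Let $\beta>0$ and $hU^{\beta}\in L^{1}(G)$. Then $I(z)=\int_{G}hU_{z}^{\beta}d\xi$ is smooth near $o$, and
\begin{align*}
\nabla_{z}I(o)=\beta\int_{G}hU^{\beta}\omega\,d\xi,\qquad
LI=\frac{(Q-2)^{2}}{16}\,\beta(\beta-q)\,I(o).
\end{align*}
In particular, $LI=0$ if $\beta=q$, and $LI=-\frac{Q-2}{2}I(o)$ if $\beta=2$.
\end{lemma}

\begin{proof}
By \eqref{smooth} we may differentiate under the integral sign, which gives the first formula. For the second, fix $\xi$. At $z=o$,
\begin{gather*}
\nabla_{z}K_{z}=(J_{t}x-ax,\,-2t,\,2a),\qquad |\nabla_{z}K_{z}|^{2}=|x|^{2}K+4K=4aK,\\
\Delta_{z}K_{z}=\Big(ma+\frac{n+1}{2}|x|^{2}\Big)+2n+2=(Q+2)a.
\end{gather*}
So $\varphi=\log s-\log K_{z}$ satisfies, at $z=o$,
\begin{align*}
\partial_{s}\varphi=1-\frac{2a}{K},\qquad
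|\nabla_{z}\varphi|^{2}=1-\frac{4a}{K}+\frac{4aK}{K^{2}}=1,\qquad
\Delta_{z}\varphi=-1-\frac{(Q-2)a}{K}.
\end{align*}
Thus $L\varphi=-\frac Q2$. Since $U_{z}^{\beta}=e^{\gamma\varphi}$ with $\gamma=\frac{Q-2}{4}\beta$, formula \eqref{chain} gives
\begin{align*}
L(U_{z}^{\beta})=\gamma\Big(\gamma-\frac Q2\Big)U^{\beta}=\frac{(Q-2)^{2}}{16}\,\beta(\beta-q)\,U^{\beta}.
\end{align*}
Multiply by $h$ and integrate.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We begin with the subcritical problem. The local Rellich theorem states that every bounded sequence in $\W$ has a subsequence that converges in $L^{2}_{\rm loc}(G)$ (see \cite{gn}; it also follows from the local embedding into the Euclidean space $H^{1/2}$ in \cite{fo}).

\begin{lemma}\label{compact}
For $2\leq p<q$, the space $\W$ embeds compactly in $L^{p}(U^{q-p}d\xi)$.
\end{lemma}

\begin{proof}
Let $u_{k}$ be bounded in $\W$. By the Rellich theorem, a subsequence converges almost everywhere. The measure $U^{q}d\xi$ is finite, and $u_{k}/U$ is bounded in $L^{q}(U^{q}d\xi)$ by \eqref{FS}. As $p<q$, Vitali's theorem shows that $u_{k}/U$ converges in $L^{p}(U^{q}d\xi)$ along the subsequence. This is the assertion.
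\end{proof}

By Lemma \ref{compact} and the weak lower semicontinuity of $\E$, the infimum
\begin{align}\label{min}
\Lambda_{p}=\inf\left\{\E(u):\ u\in\W,\ \int_{G}|u|^{p}U^{q-p}d\xi=1\right\},\qquad 2\leq p<q,
\end{align}
is attained, and hence positive. By \eqref{inv}, the same constant serves for every bubble:
\begin{align}\label{allz}
\E(f)\geq\Lambda_{p}\left(\int_{G}|f|^{p}U_{z}^{q-p}d\xi\right)^{2/p}\qquad\text{for all $f\in\W$ and all $z$.}
\end{align}
Given a minimizer $u=vU$, we shall use \eqref{allz} twice, first with $f=u$ and then with $f=vU_{z}$.

\begin{lemma}\label{moment}
If $u=vU$ is a minimizer of \eqref{min}, then $\int_{G}|v|^{p}U^{q}\omega\,d\xi=0$.
\end{lemma}

\begin{proof}
Taking $f=u$ in \eqref{allz} gives $\int_{G}|u|^{p}U_{z}^{q-p}d\xi\leq1$, with equality at $z=o$. So the gradient of this integral vanishes at $o$. By Lemma \ref{poisson}, that gradient is $(q-p)\int_{G}|v|^{p}U^{q}\omega\,d\xi$.
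\end{proof}

\begin{lemma}\label{rigid}
Let $vU\in\W$, and let $R(z)$ be smooth near $o$ with $LR=0$. Suppose that $\E(vU_{z})\geq R(z)$ for $z$ near $o$, with equality at $z=o$. Then $v$ is constant.
\end{lemma}

\begin{proof}
By Lemma \ref{ground}, the function
\begin{align*}
F(z)=\int_{G}|\nabla_{G}v|^{2}U_{z}^{2}d\xi+\kappa\int_{G}v^{2}U_{z}^{q}d\xi-R(z)
\end{align*}
has a local minimum at $o$. Lemma \ref{poisson} with $\beta=2$ and $\beta=q$ yields
\begin{align*}
0\leq LF=-\frac{Q-2}{2}\int_{G}|\nabla_{G}v|^{2}U^{2}d\xi.
\end{align*}
Therefore $\nabla_{G}v=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Let $2\leq p<q$, let $u=vU$ be a minimizer of \eqref{min}, and put $I(z)=\int_{G}|v|^{p}U_{z}^{q}d\xi$. Taking $f=vU_{z}$ in \eqref{allz} gives
\begin{align*}
\E(vU_{z})\geq\Lambda_{p}I(z)^{2/p}
\end{align*}
for $z$ near $o$, with equality at $z=o$. We have $I(o)=1$, and by Lemmas \ref{poisson} and \ref{moment}, $LI=0$ and $\nabla_{z}I(o)=0$. Hence $L(I^{2/p})=0$ by \eqref{chain}, and Lemma \ref{rigid} shows that $v$ is constant.

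Set $M=\int_{G}U^{q}d\xi$. By \eqref{gs} with $v=1$, we have $\E(U)=\kappa M$. Since a multiple of $U$ is a minimizer, $\Lambda_{p}=\kappa M^{1-2/p}$. That is,
\begin{align*}
\E(f)\geq\kappa M^{1-\frac2p}\left(\int_{G}|f|^{p}U^{q-p}d\xi\right)^{2/p},\qquad f\in\W.
\end{align*}
Letting $p\nearrow q$ and using Fatou's lemma, we get $\E(f)\geq\kappa M^{2/Q}\|f\|_{L^{q}(G)}^{2}$. For $f=U$ both sides equal $\kappa M$.

It remains to evaluate $M$. We use $\int_{\R^{k}}(1+|\zeta|^{2})^{-b}d\zeta=\pi^{k/2}\Gamma(b-\frac k2)/\Gamma(b)$, first in $t$ and then in $x$:
\begin{align*}
M=\pi^{\frac n2}\frac{\Gamma(\frac{m+n}{2})}{\Gamma(\frac Q2)}\int_{\R^{m}}\Big(1+\frac{|x|^{2}}{4}\Big)^{-(m+n)}dx
=2^{m}\pi^{\frac{m+n}{2}}\frac{\Gamma(\frac{m+n}{2})}{\Gamma(m+n)}.
\end{align*}
As $\frac mQ-1=-\frac{2n}{Q}$, this gives $\kappa M^{2/Q}=S_{m,n}$.
\end{proof}

We close with the eigenvalue problem. The proof does not use Theorem \ref{th1}.

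\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Part (1) follows from \eqref{gs} at $z=o$. Below, orthogonality refers to $L^{2}(U^{q-2}d\xi)$.

The derivatives in part (2) span the same space as the functions $U\omega_{i}=\partial_{z_{i}}U_{z}|_{z=o}$. The proof of Lemma \ref{poisson} shows that
\begin{align*}
\omega=\frac{Q-2}{4K}\,(ax-J_{t}x,\ 2t,\ K-2a).
\end{align*}
So the $U\omega_{i}$ obey the decay estimates stated for $U$, and they belong to $\W$. Differentiating $-\Delta_{G}U_{z}=\kappa U_{z}^{q-1}$ in $z$ shows that they are eigenfunctions with eigenvalue $(q-1)\kappa=\frac{m(Q+2)}{4}$. Eigenspaces of distinct eigenvalues are orthogonal. Both claims in (2) therefore follow if we prove that a solution $f=vU$ of \eqref{eig} with $\mu=\mu_{2}$ vanishes whenever it is orthogonal to every $U\omega_{i}$.

Splitting $g\in\W$ into a multiple of $U$ and a function orthogonal to $U$, we obtain the case $z=o$ of
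\begin{align*}
\E(g)\geq\mu_{2}\int_{G}g^{2}U_{z}^{q-2}d\xi-\frac{\mu_{2}-\kappa}{M}\left(\int_{G}gU_{z}^{q-1}d\xi\right)^{2}.
\end{align*}
Applying $T_{z}$ gives it for all $z$. With $g=vU_{z}$ and $I(z)=\int_{G}vU_{z}^{q}d\xi$, it reads
\begin{align*}
\E(vU_{z})\geq R(z):=\mu_{2}\int_{G}v^{2}U_{z}^{q}d\xi-\frac{\mu_{2}-\kappa}{M}I(z)^{2}.
\end{align*}
Since $f$ is orthogonal to $U$ and to every $U\omega_{i}$, we have $I(o)=0$ and $\nabla_{z}I(o)=0$. Thus equality holds at $z=o$, and $LR=0$ by Lemma \ref{poisson} and \eqref{chain}. By Lemma \ref{rigid}, $v$ is constant, and $I(o)=0$ forces $v=0$.
\end{proof}

\end{document}
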